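# Symplectic embedding and global Hamilton-Jacobi analysis of nonlinear Proca models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the symplectic embedding of the Proca model to every Lorentz invariant self-interaction $\mathcal L(A,\partial A)$ that keeps the velocity Hessian singular. This class contains the generalized Proca and extended Proca-Nuevo theories. The fluctuations about any weak background, on or off shell, have a first-class embedding with a first-order Wess-Zumino term, and its gauge invariant Hamilton equations are symmetric hyperbolic. We use this embedding to integrate the Hamilton-Jacobi equations of motion of the full nonlinear model. Small, smooth, compactly supported data that satisfy the two constraints have a unique smooth evolution for all time, which decays like $|t|^{-3/2}$ and approaches a free Proca field.

Keywords: nonlinear Proca models, symplectic embedding, Hamilton-Jacobi scheme, global existence

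## 1. Introduction

A second-class system can be treated with Dirac brackets [1], converted into a first-class system [2], or analysed through its symplectic two-form [3] or its Hamilton-Jacobi (HJ) equations [4]. Hong, Kim, Park and Rothe [5] compared these methods for the free Proca field. They obtained the Wess-Zumino (WZ) and gauge fixing terms from the symplectic scheme, and identified the HJ integrability conditions with Dirac's consistency conditions.

Many interacting models with a Proca constraint have been found since, notably the generalized Proca [6] and extended Proca-Nuevo [7] theories. The symplectic scheme has been applied to the former [8]. For the latter, the secondary constraint was derived in two dimensions, and for a minimal model in any dimension [9]. Stückelberg fields can be introduced order by order in a general theory [10].

These algebraic results do not show that the equations have solutions. Models with a potential can lose hyperbolicity in finite time [11], and their Cauchy problem has been studied in Stückelberg variables [12]. For derivative interactions, a frozen-coefficient analysis of the cubic term $A^2\partial\cdot A$ reveals the same breakdown [13,14]. The general existence theorems do not directly apply. Those for weakly coupled Horndeski theories [15] are local in time and use a gauge theory with second-order equations. The global ones for Klein-Gordon systems [16] need a symmetric, nondegenerate principal part. We know of no earlier existence theorem, local or global, that covers the generalized Proca or Proca-Nuevo interactions in general.

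We treat all these models together. In four dimensions, with signature $(+,-,-,-)$, let $\mathcal L(A,\partial A)$ be smooth and invariant under the connected Lorentz group near the origin. After total derivatives are dropped, we assume only that

$$\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}+\tfrac12m^2A_\mu A^\mu+(\text{cubic and higher terms}),\qquad m>0,\tag{1.1}$$

$$\det\frac{\partial^2\mathcal L}{\partial\dot A_\alpha\,\partial\dot A_\beta}=0 .\tag{1.2}$$

Throughout, $(A,\partial A)$ lies in a small convex neighbourhood of the origin.

In section 2 we show that the null vector of the Hessian is linear in the wave covector, and derive the constraints. In section 3 we construct the embedding for fluctuations about an arbitrary weak background. In section 4 we prove the main result: the HJ equations of motion can be integrated for all time for small constrained data. Section 5 concludes.

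## 2. Dirac method

**Null vector**

Define the symbol

$$P^{\alpha\beta}(k)=k_\mu k_\nu\frac{\partial^2\mathcal L}{\partial(\partial_\mu A_\alpha)\,\partial(\partial_\nu A_\beta)} .\tag{2.1}$$

At the origin it is the Maxwell symbol $P_{\rm M}(k)(y,y)=(k\cdot y)^2-k^2y^2$. By Lorentz invariance and homogeneity, Eq. (1.2) gives $\det P(k)=0$ on an open set of $k$, and hence for all $k$. We claim that there is a unique matrix $M(A,\partial A)$ with

$$P(k)\,Mk=0\quad\text{for all }k,\qquad \operatorname{tr}M=4,\tag{2.2}$$

and that $M$ is smooth, with $M(0)=1$.

Fix $(A,\partial A)$. Since $P$ has generic rank three, its adjugate is symmetric of rank one. Unique factorization gives $\operatorname{adj}P=q\,zz^T$, where $z(k)$ has coprime homogeneous polynomial entries of degree $d$, and $q$ is a polynomial of degree $6-2d$. We show that $\deg q\ge4$.

Put $k=(\omega,\kappa)$, with $\kappa$ real and close to $(0,0,1)$, and let $\omega$ range over a short interval around $+1$ or $-1$. There $P^{00}\ne0$, and its Schur complement is an analytic symmetric matrix

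$$\Sigma(\omega)=\begin{pmatrix}T&r\\ r^T&\tau\end{pmatrix},\qquad\det\Sigma=0,\tag{2.3}$$

with a $2\times2$ block $T$. For $P_{\rm M}$ and $\kappa=(0,0,1)$ one has $T=(\omega^2-1)1$. For nearby $P$ and $\kappa$, therefore, $T'$ is definite and both eigenvalues of $T$ change sign. So $\det T$ has at least two zeros in the interval, counted with multiplicity.

At such a zero $T^{-1}$ has a simple pole with the semidefinite residue $\Pi=\iota(\iota^TT'\iota)^{-1}\iota^T$, where the columns of $\iota$ span $\ker T$. Since $\tau=r^TT^{-1}r$ is analytic, $r^T\Pi r=0$ at the zero, and hence $\Pi r=0$. Thus $T^{-1}r$ is analytic. It follows that $P$ is analytically congruent to $\operatorname{diag}(T,0,P^{00})$, so $\operatorname{adj}P$ is divisible by $\det T$.

The two intervals give four common zeros of the entries of $\operatorname{adj}P(\omega,\kappa)$, counted with multiplicity. The complex zero set of $z$ has codimension at least two, so we can choose $\kappa$ such that $z(\omega,\kappa)$ never vanishes. All four zeros then belong to $q(\cdot,\kappa)$, which is not the zero polynomial because $\operatorname{adj}P(1,0)\neq0$. Hence $d\le1$, and $P(k)Mk=0$ has a nonzero solution $M$.

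For $P_{\rm M}$ the only solutions are multiples of $1$. The linear map $M\mapsto P(k)Mk$ is therefore injective on traceless matrices for all nearby $P$, with a left inverse that is smooth in $P$. This proves the claim.

In generalized Proca theories $M=1$. In Proca-Nuevo it is proportional to the field-dependent Lorentz matrix of [7].

**Constraint algebra**

Write $w=\dot A$, $s_i=\partial_iA$ and $\pi=\mathcal L_w$, with letter subscripts denoting partial derivatives. Set

$$W=\mathcal L_{ww},\qquad X=\kappa_i\mathcal L_{ws_i},\qquad Y=\kappa_i\kappa_l\mathcal L_{s_is_l},$$

so that $P=\omega^2W+\omega(X+X^T)+Y$. Rescale $Mk$ to $\omega v+v_\kappa$, where $v_0=1$ and $v_\kappa$ is linear in $\kappa$. Eq. (2.2) gives

$$Wv=0,\qquad Wv_\kappa+(X+X^T)v=0,\qquad (X+X^T)v_\kappa+Yv=0 .\tag{2.4}$$

In particular $v\cdot Xv=0$.

The spatial block of $W$ is invertible, so the $w_i$ can be traded for the $\pi^i$. As $\det W=0$, neither $\pi^0$ nor $\pi\cdot w-\mathcal L$ then depends on $w_0$. We obtain the primary constraint and the Hamiltonian

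$$\Omega_1=\pi^0-\psi(A,s,\pi^i),\qquad H_0=\int d^3x\,\mathcal H_0(A,s,\pi^i).\tag{2.5}$$

The field equations are equivalent to $\Omega_1=0$ together with Hamilton's equations for $H_0+\int u\,\Omega_1$, where $u=\dot A_0$. Differentiating $\Omega_1(A,s,\mathcal L_w)=0$ gives

$$\Omega_{1,\pi}=v,\qquad \kappa_i\Omega_{1,s_i}=-X^Tv .\tag{2.6}$$

The smeared constraint $\Omega_1[\varphi]=\int\varphi\,\Omega_1$ generates

$$\delta A=\varphi v,\qquad \delta\pi=\partial_i(\varphi\,\Omega_{1,s_i})-\varphi\,\Omega_{1,A},\tag{2.7}$$

and commutes with itself:

$$\{\Omega_1[\varphi],\Omega_1[\varphi']\}=\int(\varphi\,\partial_i\varphi'-\varphi'\partial_i\varphi)\;v\cdot\Omega_{1,s_i}=0 .\tag{2.8}$$

Its conservation therefore requires the secondary constraint

$$\Omega_2=\{\Omega_1,H_0\}=\Omega_{1,s_i}\cdot\partial_i\mathcal H_{0,\pi}+v\cdot\partial_i\mathcal H_{0,s_i}+(\text{a function of }A,s,\pi).\tag{2.9}$$

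The bracket $\{\Omega_2,\Omega_1[\varphi]\}$ is a differential operator of order at most two acting on $\varphi$. By Eq. (2.8) and the Jacobi identity it is symmetric. Its second-order symbol is found by varying $\mathcal H_{0,\pi}$ and $\mathcal H_{0,s}$ in Eq. (2.9) along $\delta s_i=\kappa_iv$, $\delta\pi=-X^Tv$.

To compute it, note that $\mathcal H_{0,\pi}=w$ and $\mathcal H_{0,s}=-\mathcal L_s$ at $w_0=0$. By Eq. (2.4), the variation corresponds to $\delta w=v_\kappa-(v_\kappa)_0\,v$, which keeps $w_0=0$. The symbol is thus

$$-X^Tv\cdot\delta w-v\cdot(X^T\delta w+Yv)=-v\cdot[(X+X^T)v_\kappa+Yv]=0 .\tag{2.10}$$

A real symmetric scalar operator without a second-order part is a multiplication operator. Hence

$$\{\Omega_2(x),\Omega_1(y)\}=c(x)\,\delta(x-y),\tag{2.11}$$

where $c$ is a smooth function of $A$, $\pi$ and their spatial derivatives up to third order, equal to $m^2$ in the vacuum. Near the vacuum the constraint chain stops here, leaving three degrees of freedom. With $\Gamma=\{\Omega_2,\Omega_2\}$, the inverse constraint matrix is local:

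$$\begin{pmatrix}0&-c\\ c&\Gamma\end{pmatrix}^{-1}=\begin{pmatrix}c^{-1}\Gamma c^{-1}&c^{-1}\\ -c^{-1}&0\end{pmatrix}.\tag{2.12}$$

## 3. Symplectic embedding

**Gauge noninvariant scheme**

The first-order Lagrangian of the model is $\pi^i\dot A_i+\psi\dot A_0-\mathcal H_0$. Its two-form has the zero modes (2.7), and their contraction with the gradient of $H_0$ gives $\Omega_2$. These modes point along the field-dependent vector $v$, which suggests using $M$ in the embedding. Background-dependent redefinitions of the fluctuations play a similar role in massive gravity [17].

Let $E(A)$ be the Euler-Lagrange expression, and $\mathcal P=DE(A)$ its linearization about a smooth configuration $A$, which need not be a solution. Write the fluctuation as $a=Mb$, and put $f_{\mu\nu}=\partial_\mu b_\nu-\partial_\nu b_\mu$. We show that, up to a divergence, the quadratic Lagrangian is

$$\mathcal L^{(2)}(b,f)=\tfrac12Q(f)+\tfrac12N^{\alpha,\mu\beta}b_\alpha f_{\mu\beta}+\tfrac12\Theta^{\alpha\beta}b_\alpha b_\beta .\tag{3.1}$$

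Here $Q$ is a quadratic form. The coefficients $Q,N,\Theta$ are smooth functions of $A$ and its derivatives up to first, second and third order respectively. At $A=0$ they take the free values $Q=-\frac12f_{\mu\nu}f^{\mu\nu}$, $N=0$, $\Theta=m^2\eta$.

The part quadratic in $\partial b$ has the symbol $\tilde P(k)=M^TP(k)M=\tilde P^{\mu\nu,\alpha\beta}k_\mu k_\nu$, which is symmetric in each pair of indices and satisfies $\tilde P(k)k=0$. Polarizing this identity gives

$$\tilde P(k,y;k,y)=-\tfrac12\tilde P(k,k;y,y),\qquad \tilde P(y,y;k,k)=\tilde P(k,k;y,y).$$

Therefore $Q(f)=\frac13\tilde P^{\mu\nu,\alpha\beta}f_{\mu\alpha}f_{\nu\beta}$ equals $\tilde P(k)(y,y)$ on $f=k\wedge y$. After subtracting $\frac12Q(f)$, the coefficient of $\partial_\mu b_\alpha\partial_\nu b_\beta$ is antisymmetric in $\mu\nu$. One partial integration leaves only terms of the types $b\,\partial b$ and $bb$.

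In a term $b_\alpha\partial_\mu b_\beta$, the part of the coefficient that is symmetric in $\alpha\beta$ integrates by parts to a term $bb$. Call the antisymmetric part $n^{\mu|\alpha\beta}$, and set

$$N^{\alpha,\mu\beta}=n^{\mu|\alpha\beta}+n^{\beta|\mu\alpha}+n^{\alpha|\mu\beta}.$$

This tensor is antisymmetric in $\mu\beta$, and it differs from $n^{\mu|\alpha\beta}$ by a tensor symmetric in $\alpha\beta$. This proves Eq. (3.1).

Defining $G$ and $\rho$ by $\delta\mathcal L^{(2)}=-\frac12G^{\mu\nu}\delta f_{\mu\nu}+\rho^\mu\delta b_\mu$, we have

$$(\mathcal Db)^\nu\equiv(M^T\mathcal PMb)^\nu=\partial_\mu G^{\mu\nu}+\rho^\nu .\tag{3.2}$$

**Gauge and BRST invariant embedding**

The substitution $a=M(b+\partial\theta)$ adds to Eq. (3.1) the WZ term

$$\mathcal L_{WZ}=\tfrac12N^{\alpha,\mu\beta}\,\partial_\alpha\theta\,f_{\mu\beta}+\Theta^{\alpha\beta}\left(b_\alpha+\tfrac12\partial_\alpha\theta\right)\partial_\beta\theta .\tag{3.3}$$

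It contains only first derivatives of $\theta$, and at $A=0$ it is the WZ term of [5]. The sum is invariant under $\delta b=\partial\Lambda$, $\delta\theta=-\Lambda$.

Conversely, suppose that an invertible matrix $M'(A,\partial A)$ gives a first-order Lagrangian in $(b,\theta)$. Then the third derivatives of $\theta$ drop out of the equation for $b$, which means $P(k)M'k=0$. So Eq. (1.2) is necessary and sufficient for such an embedding, and $M$ is unique up to a scalar factor.

Put $e_i=f_{0i}$ and $D^i=G^{i0}$. For weak backgrounds $\mathcal L^{(2)}$ is strictly convex in $(e_i,b_0)$ and strictly concave in $(f_{il},b_i)$, as it is in the free case. Its partial Legendre transform

$$\mathcal H(U)=D^ie_i+\rho^0b_0-\mathcal L^{(2)}=\tfrac12\,U\cdot SU,\qquad U=(D^i,\rho^0,f_{il},b_i),\quad i<l,\tag{3.4}$$

is therefore positive definite, and $V=SU=(e_i,b_0,G^{il},-\rho^i)$. The Hamiltonian density of the embedded system is

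$$\mathcal H(p^i,p_\theta,f_{il},b_i+\partial_i\theta)-b_0(\partial_ip^i+p_\theta).\tag{3.5}$$

Its constraints $p^0$ and $\partial_ip^i+p_\theta$ commute strongly with each other and with $\mathcal H$, so the system is first class.

The embedded Lagrangian depends only on $b+\partial\theta$, so the gauge fixing term of [5] carries over. Adding $b^\mu\partial_\mu B-\frac12\alpha B^2-\partial_\mu\bar{\mathcal C}\,\partial^\mu\mathcal C$ gives invariance under the nilpotent BRST transformation

$$\delta b=-\lambda\,\partial\mathcal C,\qquad\delta\theta=\lambda\mathcal C,\qquad\delta\bar{\mathcal C}=-\lambda B,\qquad\delta\mathcal C=\delta B=0 .$$

**Hyperbolicity of the embedded system**

Consider $\mathcal Db=\sigma$. Its divergence $\partial\cdot\rho=\partial\cdot\sigma$ is the equation of motion of $\theta$, and it supplies an evolution equation for $\rho^0$. In the gauge invariant variables $U$ we obtain

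$$\begin{aligned}\dot D^l&=\partial_iG^{il}+\rho^l-\sigma^l,&\dot f_{il}&=\partial_ie_l-\partial_le_i,\\ \dot\rho^0&=-\partial_i\rho^i+\partial\cdot\sigma,&\dot b_i&=\partial_ib_0+e_i .\end{aligned}\tag{3.6}$$

This has the form $\partial_t(S^{-1}V)=\mathsf A^i\partial_iV+\mathsf BV+\text{source}$, with constant symmetric $\mathsf A^i$ and constant antisymmetric $\mathsf B$. It is symmetric hyperbolic [18].

The quantities $f_{il}-\partial_ib_l+\partial_lb_i$ and $\partial_iD^i+\rho^0-\sigma^0$ are constant in time by Eq. (3.6). Hence, for a source that vanishes in the past, the retarded solution of Eq. (3.6) solves $\mathcal Db=\sigma$. Moreover

$$V\cdot\dot U=\partial_i(G^{il}e_l-b_0\rho^i)-e_l\sigma^l+b_0\,\partial\cdot\sigma .$$

The norm $\|b\|_{\mathcal H}=(\int\mathcal H\,d^3x)^{1/2}$ is equivalent to $\|b\|_2+\|f\|_2$, and it obeys

$$\frac d{dt}\|b\|_{\mathcal H}\le C\|\dot S\|_\infty\|b\|_{\mathcal H}+C\left(\|\sigma\|_2+\|\partial\cdot\sigma\|_2\right).\tag{3.7}$$

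## 4. Hamilton-Jacobi analysis

**Integrability conditions**

The HJ equations are $p_0+\mathcal H_0=0$ and $\Omega_1=0$, with $t$ and $A_0$ as parameters [4,5]. Their equations of motion are

$$d\xi=\{\xi,H_0\}\,dt+\{\xi,\Omega_1[dA_0]\},\qquad\xi=(A,\pi).\tag{4.1}$$

By section 2 the integrability conditions read

$$d\Omega_1=\Omega_2\,dt=0,\qquad d\Omega_2=\{\Omega_2,H_0\}\,dt+c\,dA_0=0 .\tag{4.2}$$

The second fixes $\dot A_0=u\equiv-\{\Omega_2,H_0\}/c$, which is the Lorenz condition in the free model.

With this $u$, Eq. (4.1) defines a derivation $\mathcal X$ on local functions of $\xi$. It vanishes at the vacuum, and it satisfies $\mathcal X\Omega_1=\Omega_2$ and $\mathcal X\Omega_2=0$. For constrained data, the series $\sum_kt^k\mathcal X^kA/k!$ is therefore a formal solution of $E(A)=0$. It is also the Taylor series of any smooth solution with those data. We now show that there is an actual solution, and that it is global.

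***Main result.*** *There is an integer $n_0$ with the following property. For every model (1.1), (1.2) and every $R>0$ there are constants $\varepsilon_0,C>0$ such that, if $(A,\pi)$ are smooth data supported in $|x|\le R$, with $\Omega_1=\Omega_2=0$ and $H^{n_0}$ norm $\varepsilon\le\varepsilon_0$, then $E(A)=0$ has a smooth solution on all of spacetime with these data at $t=0$. It is unique among smooth solutions whose spatial support is compact on bounded time intervals. It satisfies*

$$|\partial^\alpha A(t,x)|\le C\varepsilon\,(1+|t|)^{-3/2},\qquad|\alpha|\le16,\tag{4.3}$$

*and there are free Proca fields $A^\pm$ such that, for $\pm t\ge0$,*

$$\|A-A^\pm\|_{H^{21}}+\|\partial_t(A-A^\pm)\|_{H^{20}}\le C\varepsilon^2(1+|t|)^{-1/2}.\tag{4.4}$$

We first solve the retarded problem

$$E(A)=j,\qquad\operatorname{supp}A\subset K=\left\{t\ge1+\sqrt{1+|x|^2}\right\},\tag{4.5}$$

where $j$ is smooth, is supported in a fixed compact subset of $K$, and has $\|j\|_{H^{25}}\le\varepsilon$.

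**Energy estimate**

Eq. (3.7) costs one derivative of the source, and its coefficients contain $\partial^3A$. A direct use of it would therefore lose derivatives. We avoid this by keeping exactly those terms of the Leibniz rule in which at most two derivatives fall on a coefficient. This is a differential version of the paralinearization and good unknowns of Bony and Alinhac [19], combined with Klainerman's vector fields [16].

Let $Z$ denote the Lie derivative along any of the ten Poincaré generators. For a word $I$ in these generators, put $A_I=Z^IA$ and $|A|_n=\sum_{|I|\le n}|A_I|$, and likewise for other fields. For an operator $\mathcal A$, let $\mathcal A_I$ be the corresponding iterated commutator. We write $J\subset I$ for a subword and $I\setminus J$ for its complement. For any family $(y_I)$ define

$$(\mathcal A*y)_I=\sum_{J\subset I,\ |J|\le2}\mathcal A_J\,y_{I\setminus J}.\tag{4.6}$$

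Let $F_T$ be the space of smooth fields on $t\le T$ that are supported in $K$. Let $\mathcal U_T\subset F_T$ be the open set defined by $\sup t^{3/2}|A|_{16}<\delta$. We fix $\delta\le1$ so small that $\mathcal H$ is uniformly positive there.

Let $A\in\mathcal U_T$ solve Eq. (4.5). Take $n\ge24$, $\ell=\lfloor n/2\rfloor+4$ and $|I|\le n$. We write $r\simeq0$ if $|r|+|\partial r|\le C_n|A|_\ell|A|_n$, where $C_n$ may depend on a bound for $|A|_\ell$.

By Poincaré covariance and the chain rule,

$$j_I=\sum D^rE(A)[A_{I_1},\dots,A_{I_r}],$$

summed over all partitions of $I$ into subwords. If $|I|\ge5$, at most one block has length at least $|I|-2$. The partitions with such a block add up to exactly $(\mathcal P*A)_I$. Every other term has at least two factors, and each factor contains at most $n-1$ derivatives, since $E$ is of second order. All factors but one contain at most $\ell-1$ derivatives. If $|I|\le4$, then $j_I$ and $(\mathcal P*A)_I$ have order at most six and the same linear part. In both cases

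$$j_I\simeq(\mathcal P*A)_I .\tag{4.7}$$

Next let $(\mathcal A,\mathcal B)$ be $(\mathcal D,M^{-1})$ or $(M^T,\mathcal P)$. By the Leibniz rule,

$$\mathcal A*(\mathcal B*A)\simeq(\mathcal A\mathcal B)*A .\tag{4.8}$$

Indeed, the difference consists of terms $\mathcal A_J\mathcal B_{J'}A_{I\setminus J\setminus J'}$ with $|J|,|J'|\le2$ and $|J|+|J'|\ge3$. In such a term the operator has order at most two and coefficients of size $O(|A|_5)$, and it acts on a field with at most $n-3$ derivatives.

Define the new unknowns $b_I=(M^{-1}*A)_I$. This relation is triangular, so $|A|_n\le C_n\sum_{|I|\le n}|b_I|$. Since $\mathcal DM^{-1}=M^T\mathcal P$, Eqs. (4.7) and (4.8) give $\mathcal D*b\simeq M^T*j$, that is,

$$\mathcal Db_I\simeq(M^T*j)_I-\sum_{1\le|J|\le2}\mathcal D_J\,b_{I\setminus J}.\tag{4.9}$$

Lie derivatives commute with the exterior derivative $d$ and with the divergence. Each $\mathcal D_J$ therefore has the form (3.2), with coefficients of size $O(|A|_5)$. The double divergence of $G^{\mu\nu}$ vanishes. So, with $I'=I\setminus J$, both $\mathcal D_Jb_{I'}$ and its divergence are bounded by

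$$C|A|_6\left(|b_{I'}|+|db_{I'}|+|\partial b_{I'}|+|\partial\,db_{I'}|\right).$$

Let $\nu I'$ be the word $I'$ preceded by $\partial_\nu$, which has length at most $n$. The definition (4.6) gives

$$\partial_\nu b_{I'}=b_{\nu I'}+\sum_{J'\subset I',\ |J'|=2}\left(\partial_\nu(M^{-1})_{J'}\right)A_{I'\setminus J'}\simeq b_{\nu I'} .\tag{4.10}$$

The right side of Eq. (4.9) and its divergence are thus controlled by $\mathcal E_n=\sum_{|I|\le n}\|b_I\|_{\mathcal H}$ and by $j$. Applying Eq. (3.7) to each $b_I$ gives an estimate with no loss of derivatives of $A$:

$$\frac{d\mathcal E_n}{dt}\le C_n\big\||A|_\ell\big\|_\infty\,\mathcal E_n+C_n\big\||j|_{n+1}\big\|_2 .\tag{4.11}$$

For $n=24$ we have $\ell=16$. As $t^{-3/2}$ is integrable, $\mathcal E_{24}\le C\varepsilon$ with $C$ independent of $T$. For $n>24$ we have $\ell+2\le n-1$, so the Sobolev inequality bounds $|A|_\ell$ by $C_n\mathcal E_{n-1}$. By induction every $\mathcal E_n$ is bounded in terms of $j$.

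**Decay estimate**

Write $E(A)=\mathcal P_0A+\mathcal N$, where $\mathcal P_0$ is the free Proca operator and $\mathcal N$ is at least quadratic. Since $\partial\cdot\mathcal P_0A=m^2\,\partial\cdot A$, we have

$$(\Box+m^2)A^\nu=\Phi^\nu\equiv\left(\delta^\nu_\mu+m^{-2}\partial^\nu\partial_\mu\right)(j-\mathcal N)^\mu,\qquad |\Phi|_{20}\le C|j|_{22}+C|A|_{16}|A|_{24}.\tag{4.12}$$

We use Georgiev's estimate [20]. For a solution of $(\Box+m^2)\phi=g$ supported in $K$, it states that

$$t^{3/2}|\phi(t,x)|\le C\sum_{k\ge0}2^k\sup_{\substack{2^{k-1}\le\tau\le2^{k+1}\\ \tau\le t}}\big\||g|_4(\tau)\big\|_2 .\tag{4.13}$$

By Eq. (4.12) and the energy bound, $\||\Phi|_{20}\|_2\le C\varepsilon\,t^{-3/2}$. The sum in Eq. (4.13) therefore converges for each $\phi=A_I$ with $|I|\le16$, and

$$t^{3/2}|A|_{16}\le C_1\varepsilon,\tag{4.14}$$

with $C_1$ independent of $T$. From now on we take $C_1\varepsilon\le\delta/2$.

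**Integration of the equations**

We use the Nash-Moser theorem in Hamilton's form [21, Theorems III.1.1.1 and II.3.1.1]. Suppose that a smooth tame map between tame Fréchet spaces has an invertible derivative on an open set, and that the family of inverses is continuous and tame. Then the map is locally invertible there, with a smooth inverse.

The smooth functions on a smooth compact domain that vanish to infinite order at its boundary form a tame space [21, §II.1.3]. Seeley extension across $t=T$ makes $F_T$ a tame direct summand of such a space, so $F_T$ is tame. The differential operator $E:\mathcal U_T\to F_T$ is smooth and tame.

For $A\in\mathcal U_T$ and $\sigma\in F_T$, Eq. (3.6) with source $M^T\sigma$ gives a unique retarded solution of $\mathcal Pa=\sigma$. Outside $K$ the system is free, and the past light cone of a point outside $K$ does not meet $K$. Hence $a\in F_T$. The standard Moser estimates for symmetric hyperbolic systems give, in spacetime norms on $t\le T$,

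$$\|a\|_{H^n}\le C_{n,T}\left(\|\sigma\|_{H^{n+1}}+\|A\|_{H^{n+4}}\|\sigma\|_{H^4}\right).\tag{4.15}$$

The inverses are thus tame. They are continuous in $A$ by the resolvent identity, so $E$ is locally invertible at each point of $\mathcal U_T$.

Consider the set of $\lambda\in[0,1]$ for which $E(A)=\lambda j$ has a solution in $\mathcal U_T$. It contains $0$, and it is open by local invertibility. It is also closed. The bounds on all $\mathcal E_n$ are uniform in $\lambda$, so any sequence of solutions has a subsequence converging in $C^\infty$, and Eq. (4.14) keeps the limit in $\mathcal U_T$. Hence Eq. (4.5) has a solution for every $T$.

For uniqueness, let $A+a$ be another smooth solution that vanishes in the past and has compact spatial support on bounded time intervals. By Taylor's formula $\mathcal Pa$ is quadratic in $a$ and its first two derivatives. Eq. (3.7), the Sobolev inequality and interpolation on the half-space $t\le\tau$ give

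$$\|a\|_{L^2}\le C\|a\|_{H^6}^2\le C\|a\|_{L^2}^{3/2}\|a\|_{H^{24}}^{1/2},\tag{4.16}$$

with constants uniform for $\tau\le T$. So $\|a\|_{L^2(t\le\tau)}$ is either zero or larger than a fixed positive number. It is continuous in $\tau$ and vanishes initially, hence $a=0$. The solutions for different $T$ therefore define one global solution.

We now return to the Cauchy problem. Translate the data to a time $t_0$ so large that $[t_0-1,t_0]\times\{|x|\le R\}\subset K$. Let $\chi$ be a cutoff supported in $[-1,1]$ and equal to one near zero, and put

$$\tilde A=\sum_{k\ge0}\chi\!\left(\frac{t-t_0}{\tau_k}\right)\frac{(t-t_0)^k}{k!}\,\mathcal X^kA .\tag{4.17}$$

Take $\tau_k=1$ for $k\le27$. For $k\ge28$ take $\tau_k\le1$ so small that the $k$-th term has $C^{k-1}$ norm at most $2^{-k}\varepsilon$. The first 28 terms involve a fixed finite number of derivatives of the data. This number fixes $n_0$ so that $\|\tilde A\|_{H^{27}}\le C\varepsilon$.

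Since the series is a formal solution, $E(\tilde A)$ vanishes to infinite order at $t_0$. The source equal to $E(\tilde A)$ for $t\le t_0$, and to zero afterwards, is therefore smooth, with $H^{25}$ norm at most $C\varepsilon$. By uniqueness its retarded solution equals $\tilde A$ up to $t_0$. After $t_0$ it solves the Cauchy problem, and Eq. (4.14) gives Eq. (4.3).

Any other solution with the same data has the same Taylor series at $t_0$. It can be joined smoothly to $\tilde A$, and it then coincides with ours by Eq. (4.16). The time-reversed Lagrangian also satisfies Eqs. (1.1) and (1.2), which gives the solution toward the past.

For $t\ge t_0$, Eq. (4.12) now yields $\|\Phi\|_{H^{20}}\le C\varepsilon^2t^{-3/2}$. Duhamel's formula gives a Klein-Gordon solution $A^+$ that satisfies Eq. (4.4). The field $\partial\cdot A=-m^{-2}\partial\cdot\mathcal N$ tends to zero in the energy norm. The conserved energy of $\partial\cdot A^+$ is therefore zero, and $A^+$ is a Proca field. This completes the proof of the main result.

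Finally, we check that the constraints admit nontrivial small data. Let $A^{(1)}$ be the free solution with arbitrary smooth, compactly supported data $(A_i,\pi^i)$ at a large time $t_0$. Let $\zeta(t)$ rise smoothly from zero to one on $[t_0-1,t_0]$, and take $j=\lambda\,\mathcal P_0(\zeta A^{(1)})$. The local inverse of $E$ is smooth, so for small $\lambda$ we obtain exact solutions $\lambda A^{(1)}+O(\lambda^2)$ for $t\ge t_0$. All three free polarizations thus extend to the interacting model.

## 5. Conclusion

The embedding of [5] extends to every nonlinear Proca model of the class (1.1), (1.2), once the Stückelberg field is introduced through the null matrix $M$. For fluctuations about any weak background it gives a first-order WZ term, strongly commuting constraints, a BRST invariant Lagrangian and a symmetric hyperbolic evolution. This last property turns the algebraic HJ integrability conditions into an existence theorem. The Hessian condition alone ensures that the Cauchy problem is uniquely solvable near the vacuum, and that the vacuum is nonlinearly stable under small, compactly supported perturbations.

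In particular, small data never lose hyperbolicity in generalized Proca or extended Proca-Nuevo theory. This is consistent with the breakdowns found in [11,13], since our smallness condition involves derivatives of the data and depends on the radius of their support.

The WZ term (3.3) belongs to the quadratic action about a background, and we have not given a first-order WZ term for the full nonlinear action. The existence theorem does hold for the full nonlinear equations, for one vector field in flat spacetime. We have not optimized the number of derivatives it requires.
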